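\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bL}{\mathbf L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\Err}{\operatorname{Err}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Once-reinforced random walk on cylinders]{Recurrence and interface fluctuations for once-reinforced random walk on cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study once-reinforced random walk on $\Z\times\Gamma$, where $\Gamma$ is a connected graph with $m$ vertices and crossed edges have weight $\beta$. For large $\beta$, we prove that the ends of the range have a deterministic fluctuation exponent $\psi$, and that $\psi\sim1/(\beta m\mu)$ as $\beta\to\infty$. Here $\mu$ is the time constant of the Eden model on the cylinder. This answers a question of Kious, Schapira and Singh \cite{KSS}, whose upper bound on the exponent is of order $\beta^{-1/8}$. We also weaken their sufficient condition for recurrence, $\beta\gtrsim m^{40}$, to $\beta\gtrsim m^{1/2}(\log m)^{3/2}$ when $\Gamma$ has bounded degree, and to $\beta\gtrsim m^{3}(\log m)^{3/2}$ in general. Both results follow from an averaging principle without separation of scales, modeled on that of Dembo and Yang \cite{DY}.
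\end{abstract}

\maketitle

\section{Introduction}

The range of a self-attracting walk is a basic example of random growth with memory. In once-reinforced random walk (ORRW), introduced by Davis \cite{Dav}, an edge has weight $1$ until it is first crossed and weight $\beta>1$ from then on. The walker chooses among adjacent edges in proportion to their weights. For large $\beta$, it behaves like a particle that reflects off the boundary of its own range and occasionally pushes that boundary outwards. On $\Z^d$, Sidoravicius conjectured that the walk is then recurrent, and simulations suggest that its range has a limit shape.

On trees, the recurrence problem is well understood \cite{DKL,KS,CKS}. Much less is known for graphs with cycles, where the order of first crossings matters. Weak reinforcement gives transience on non-amenable graphs \cite{CT} and on $\Z^d$ for $d\geq6$ \cite{EK}, and the range exponent on $\Z^d$ is at least $d/(d+1)$ \cite{BP}. The standard test case for strong reinforcement is the cylinder $\Z\times\Gamma$, with $\Gamma$ a connected graph on $m$ vertices. A martingale argument of Sellke \cite{Sel} gives recurrence when $(m-2)(\beta-1)<1$. Vervoort \cite{Ver} treated large $\beta$ in an unpublished manuscript. Building on it, Kious, Schapira and Singh \cite{KSS} proved recurrence and a shape theorem: a range of length $n$ is a full piece of the cylinder, apart from a short unfinished zone at each end.

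This paper addresses two issues that remain after \cite{KSS}.
\begin{enumerate}
\item The unfinished zones are bounded in \cite{KSS} by a power of $n$ whose exponent is of order $\beta^{-1/8}$, and no lower bound is given. The authors predict that the true size is $n^{\psi}$, with $\psi$ decaying like $1/\beta$.
\item The results of \cite{KSS} need $\beta\gtrsim m^{40}$. In that regime the walker has time to equilibrate across the cylinder between consecutive enlargements of its range. This is a strong separation of scales.
\end{enumerate}

Our starting point is the work of Dembo and Yang \cite{DY}, which extends \cite{DGHS}. They consider a reflecting Brownian motion that adds small bumps to its domain, and show that the growth averages out to a flow driven by surface measure. Their key observation is that the particle need not equilibrate between consecutive bumps. It only has to equilibrate before the geometry has changed appreciably. To control local times, they apply It\^o's formula to solutions of Dirichlet problems in the evolving geometry.

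On a graph, growth by surface measure is the Eden model, that is, first-passage percolation with exponential weights. We show that ORRW on a cylinder averages to this model. The range is rough, so the smooth norms of \cite{DY} are not available. We measure the change of geometry by the decrease of an effective resistance instead. This quantity telescopes, and as a result the error caused by many new edges grows only like the square root of their number. Theorem \ref{thm:fluct} below resolves (1) and identifies the constant in front of $1/\beta$. Theorem \ref{thm:rec} addresses (2). On a strip of width $m$ it allows $\beta$ close to $m^{1/2}$, whereas a random walk needs about $m^2$ steps to cross the strip.

\subsection{Notation}
We write $a\lesssim b$ or $a=O(b)$ if $|a|\leq Cb$. Constants $C,c>0$ may change from line to line. In Sections \ref{sec:rec} and \ref{sec:fluct} they may depend on $\Gamma$, $\beta$ and the accuracy parameter $\kappa$. Elsewhere they are absolute unless stated otherwise. The letter $C(\kappa)$ always denotes a constant that depends only on $\kappa$.

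\section{Main results}\label{sec:main}

Let $\Gamma$ be a finite connected simple graph with $m\geq2$ vertices. Let $G=\Z\times\Gamma$ be the Cartesian product, and let $D\leq m+1$ be its maximal degree. The \emph{level} of $x=(k,v)$ is $h(x)=k$. An edge is \emph{horizontal} if it joins two different levels. We write $G[a,b]$ for the subgraph induced by the levels $a,\ldots,b$.

\subsection{The averaged growth model}
Give the edges of $G$ independent mean-one exponential weights $\omega_e$, and let $\omega(\pi)$ be the total weight of a path $\pi$. Let $P(a,b)$ be the least weight of a path from level $a$ to level $b$. The \emph{time constant} is
\begin{equation}\label{eq:mu}
\mu:=\lim_{K\to\infty}K^{-1}\E P(0,K),\qquad\text{and it satisfies}\qquad c_0/D\leq\mu\leq1,\quad c_0:=e^{-3}.
\end{equation}
See Lemma \ref{lem:fpp}. Thus $1/\mu$ is the speed of Eden growth along the cylinder.

\subsection{The reinforced walk}
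We work in continuous time. The jump chain of the following process is ORRW, and our theorems depend only on the jump chain.

\begin{definition}
Fix $\beta>1$. The process $X_t$ starts in level $0$ with all edges \emph{closed}. It jumps across each adjacent closed edge at rate $1/\beta$, and across each adjacent \emph{open} edge at rate $1$. An edge becomes open when it is first crossed. Let $(\cF_t)$ be the natural filtration and $T_a$ the hitting time of level $a$. Let $L_t(x)$ and $\bL_t(a)$ be the times spent, up to time $t$, at the vertex $x$ and in level $a$. Put $L_{s,t}:=L_t-L_s$.
\end{definition}

We realize first crossings by exponential clocks, as in Rubin's construction \cite{Dav}:
\begin{equation}\label{eq:clock}
\text{the edge $e=xy$ is opened when $L_t(x)+L_t(y)$ reaches $\beta\omega_e$.}
\end{equation}
For $a\geq0$, no time has been spent in levels $\geq a$ before $T_a$. So on $\{T_a<\infty\}$, the weights in $G[a,\infty)$ are still independent mean-one exponentials given $\cF_{T_a}$.

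We will often use \emph{ellipticity}. After any stopping time, the walk follows any prescribed path of at most $n$ steps within one unit of time with conditional probability at least $c(\Gamma,\beta,n)>0$. In particular, almost surely either every vertex is visited infinitely often or none is.

\subsection{Recurrence and fluctuations}
Set
\[
\beta_\Gamma:=D^{5/2}m^{1/2}(\log m)^{3/2}.
\]

\begin{theorem}\label{thm:rec}
There is an absolute constant $C$ such that if $\beta\geq C\beta_\Gamma$, then almost surely ORRW on $\Z\times\Gamma$ visits every vertex infinitely often.
\end{theorem}

Let $l_t\leq0\leq r_t$ be the extreme levels visited by time $t$. Let $F_t$ be the least integer $F\geq0$ such that all edges of $G[l_t+F,r_t-F]$ are open at time $t$. This is the length of the unfinished zones.

\begin{theorem}\label{thm:fluct}
If $\beta\geq C\beta_\Gamma$, there is a deterministic $\psi=\psi(\Gamma,\beta)\in(0,1)$ such that
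\[
\limsup_{t\to\infty}\frac{\log(1+F_t)}{\log(r_t-l_t)}=\psi\qquad\text{almost surely}.
\]
Moreover, for every $\kappa\in(0,1)$ there is $C(\kappa)$ such that $|\beta m\mu\,\psi-1|\leq\kappa$ whenever $\beta\geq C(\kappa)\beta_\Gamma$. In particular, $\psi\sim1/(\beta m\mu)$ as $\beta\to\infty$.
\end{theorem}

\subsubsection{Proof sketch}
Suppose that local time accumulated at the same rate at all visited vertices. By \eqref{eq:clock}, the range would then be a first-passage ball. While the front advanced by $K$ levels, each vertex behind it would gain local time $\beta\mu K$. Sellke's martingale converts this into a statement about first crossings: on average, each level has $m\mu$ more edges first crossed rightwards than leftwards. Each such edge makes escape more costly, and the probability of advancing $\ell$ levels without returning is about $\ell^{-\beta m\mu}$. This gives recurrence. Among $n$ levels, the longest such advance has length about $n^{1/(\beta m\mu)}$, and it leaves unfinished levels behind.

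The main work is to justify the first sentence of this sketch. We must do so uniformly over the environment to the left, since nothing is known about it in advance.

\subsection{What remains open}
We do not prove recurrence for $\beta$ between Sellke's range and $C\beta_\Gamma$, and we do not claim that $\beta_\Gamma$ is a true threshold. Since $\beta_\Gamma$ grows with $m$, our results do not decide recurrence on $\Z^d$.

\subsection{Organization of the paper}
Section \ref{sec:ex} gives examples. Section \ref{sec:hom} states the homogenization estimate, Proposition \ref{prop:hom}. Assuming it, we prove the two theorems in Sections \ref{sec:rec} and \ref{sec:fluct}. Section \ref{sec:homproof} derives Proposition \ref{prop:hom} from a comparison of local times, which is proved in Section \ref{sec:compare}. Two elementary lemmas are deferred to Appendix \ref{sec:app}.

\section{Some examples}\label{sec:ex}

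\subsection{The line and the ladder}
The case $m=1$ is excluded above, but it illustrates the escape exponent. After its first step to $1$, the walk on $\Z$ reaches $\ell$ before $0$ with probability $\prod_{k=1}^{\ell-1}k/(k+\beta)$. This is of order $\ell^{-\beta}$, in agreement with $m=\mu=1$.

For the ladder $\Z\times\{0,1\}$, the time constant is $\mu=\frac32-J_1(2)/(2J_2(2))\approx0.683$, where $J_i$ are Bessel functions \cite{Sch,Ren}. Theorem \ref{thm:fluct} gives $\beta\psi\to1/(2\mu)\approx0.73$.

\subsection{Strips and tubes}
For $\Gamma=\{1,\ldots,N\}^{d-1}$ we have $D\leq2d$. Both theorems apply when
\[
\beta\geq C_dN^{(d-1)/2}(\log N)^{3/2},
\]
compared with $\beta\gtrsim N^{40(d-1)}$ in \cite{KSS}. By \eqref{eq:mu}, the exponent $\psi$ is then of order $1/(\beta N^{d-1})$, with constants depending only on $d$.

\section{Homogenization}\label{sec:hom}

For a horizontal edge $e$, let $s_t(e)=0$ if $e$ is closed at time $t$. Otherwise let $s_t(e)=1$ or $-1$ according to whether its first crossing was rightwards or leftwards. Let $S_t(a,b)$ be the sum of $s_t(e)$ over the horizontal edges of $G[a,b]$. We first record the continuous-time form of the martingale in \cite{Sel}.

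\begin{lemma}\label{lem:Z}
Let $a\geq0$ and $\ell\geq1$, and condition on $\cF_{T_a}$ with $T_a<\infty$. Then
\[
Z_t:=(h(X_t)-a)^++(\beta-1)S_t(a,a+\ell)-\bL_t(a),\qquad T_a\leq t\leq T_{a+\ell},
\]
is a martingale starting at $0$. Also, $\E\,\bL_{T_{a+\ell}}(a)\leq\beta m\ell$ and $\E\sup_tZ_t^2\lesssim\beta m\ell^2+\beta^2m\ell$.
\end{lemma}

\begin{proof}
A horizontal edge of $G[a,a+\ell]$ adjacent to the walker makes $Z$ jump by $\pm1$ at rate $1$ if it is open, and by $\pm\beta$ at rate $1/\beta$ if it is closed. These drifts cancel except in level $a$, where $\bL_t(a)$ compensates them. The first two terms of $Z_t$ sum to at most $\beta m\ell$, which gives the first bound. Applied to each level $k\in[a,a+\ell)$, that bound shows that the expected number of jumps across open horizontal edges of $G[a,a+\ell]$ is at most $2\beta m\ell^2$. There are at most $m\ell$ jumps of size $\beta$. Doob's inequality gives the second bound.
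\end{proof}

Given $\kappa>0$ and an integer $K$, we call $G[a,a+K]$ a \emph{cell}. It is \emph{bad} if $T:=T_{a+K}$ is finite and
\begin{equation}\label{eq:bad}
|S_T(a,a+K)-m\mu K|+\#\{\text{horizontal edges of the cell closed at time }T\}>\kappa m\mu K.
\end{equation}
If $T<\infty$ and the cell is not bad, then $|S_t(a,a+K)-m\mu K|\leq\kappa m\mu K$ for all $t\geq T$.

\begin{prop}\label{prop:hom}
For every $\kappa\in(0,1)$ there is $C(\kappa)$ with the following property. If $\beta\geq C(\kappa)\beta_\Gamma$, there are an integer $K$ and a multiple $M$ of $K$ such that for every $a_0\geq0$, on $\{T_{a_0}<\infty\}$,
\[
\E\Big[\tfrac KM\,\#\big\{0\leq j<\tfrac MK:\ G[a_0+jK,a_0+(j+1)K]\text{ is bad}\big\}\ \Big|\ \cF_{T_{a_0}}\Big]\leq\kappa\mu.
\]
\end{prop}

We take this for granted in the next two sections. There we fix $\kappa\leq1/100$, assume $\beta\geq C(\kappa)\beta_\Gamma$, and write
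\[
\alpha:=\beta m\mu.
\]
By \eqref{eq:mu}, $m\mu\geq c_0/2$. After enlarging $C(\kappa)$, we may thus assume $\alpha,\beta\geq1/\kappa$.

\section{Proof of Theorem \ref{thm:rec}}\label{sec:rec}

\subsection{Preliminary escape estimates}
In this subsection, fix $a\geq0$ and condition on $\cF_{T_a}$ with $T_a<\infty$. Relabel the levels so that $a=0$, and restart time at $T_a$. All estimates are uniform in the conditioning.

If $e$ is horizontal, let $k(e)$ be the level of its left endpoint. For $0\leq b\leq\ell$, put
\[
\Sigma_{b,\ell}:=(\beta-1)\sum_{e:\,0\leq k(e)<\ell}\frac{s_{T_\ell}(e)}{b+k(e)+1},\qquad I_{b,\ell}:=\log\frac{b+\ell}{b+1}.
\]

\begin{lemma}\label{lem:sum}
For $\ell$ large and $0\leq b\leq\ell$, outside an event of probability at most $\exp(-c(\log\ell)^{4/3})$, either $T_\ell=\infty$ or
\[
|\Sigma_{b,\ell}-\alpha I_{b,\ell}|\leq4\kappa\alpha I_{b,\ell}+C(\log\ell)^{2/3}.
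\]
\end{lemma}

\begin{proof}
For $1\leq i\leq\ell/M$, let $B_i$ be the fraction of bad cells among the $M/K$ cells that tile $G[(i-1)M,iM]$. Let $u_i:=M/(b+iM)\leq1/i$. Then $\sum_iu_i=I_{b,\ell}+O(1)$. The variable $B_i\in[0,1]$ is $\cF_{T_{iM}}$-measurable, and its mean given $\cF_{T_{(i-1)M}}$ is at most $\kappa\mu$. Since $\sum_iu_i^2\leq2$, Azuma's inequality gives
\[
\sum_iu_iB_i\leq\kappa\mu\sum_iu_i+(\log\ell)^{2/3}
\]
outside an event of the stated probability. If $T_\ell<\infty$, then
\[
|S_{T_\ell}((i-1)M,iM)-m\mu M|\leq\kappa m\mu M+2mMB_i.
\]
Replacing $1/(b+k(e)+1)$ by $u_i/M$ throughout the $i$th block costs $O(i^{-2})$, and the last incomplete block contributes $O(1)$. Hence $\Sigma_{b,\ell}/(\beta-1)$ is within $3\kappa m\mu I_{b,\ell}+O((\log\ell)^{2/3})$ of $m\mu I_{b,\ell}$. Now use $1/\beta\leq\kappa$.
\end{proof}

We turn this into an escape estimate with an analogue of the gambler's ruin product on $\Z$. Take $b\geq2\beta$. Let $\Pi_t$ be the product of the factors
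\begin{equation}\label{eq:factor}
\frac{b+k+\beta s}{b+k+s}
\end{equation}
over the first crossings of horizontal edges of $G[0,\infty)$ made by time $t$. Here the crossing goes from level $k$ to level $k+s$, with $s=\pm1$. Define
\[
Y_t:=(b+h(X_t)^+)\,\Pi_t\,e^{-\bL_t(0)/b}.
\]
When the walker is in level $k$, an adjacent horizontal edge of $G[0,\infty)$ multiplies $Y$ by $1+s/(b+k)$ at rate $1$ if it is open. If it is closed, it multiplies $Y$ by $1+\beta s/(b+k)$ at rate $1/\beta$. As in Lemma \ref{lem:Z}, it follows that $Y$ is a positive local martingale.

The logarithm of \eqref{eq:factor} equals $(\beta-1)s/(b+k(e)+1)+O((k(e)+1)^{-2})$. Therefore
\begin{equation}\label{eq:Pi}
\log\Pi_{T_\ell}=\Sigma_{b,\ell}+O(1).
\end{equation}

\begin{lemma}\label{lem:escape}
As $\ell\to\infty$, uniformly in $2\beta\leq b\leq\ell$,
\[
\P\big(T_\ell<\infty,\ \bL_{T_\ell}(0)\leq b\big)\leq\ell^{o(1)}(b/\ell)^{(1-4\kappa)\alpha}.
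\]
\end{lemma}

\begin{proof}
On this event $Y_{T_\ell}/Y_0\geq\Pi_{T_\ell}/e$. Outside the exceptional event of Lemma \ref{lem:sum}, \eqref{eq:Pi} shows that this ratio is at least $\ell^{-o(1)}(\ell/b)^{(1-4\kappa)\alpha}$. Apply the maximal inequality for positive supermartingales. The exceptional event has probability smaller than any power of $1/\ell$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rec}}
Take $\kappa=1/100$ and $a=0$. In Lemma \ref{lem:escape}, let $\ell\to\infty$ and then $b\to\infty$. Almost surely, if the walk reaches every positive level, then it spends infinite time in level $0$. By symmetry the same holds for negative levels. If neither case occurs, the walk stays in a finite set. So some vertex is always visited infinitely often, and by ellipticity all vertices are. \qed

\section{Proof of Theorem \ref{thm:fluct}}\label{sec:fluct}

\subsection{Preliminary estimate for holes}
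We now know that all $T_a$ are finite. For $a\geq0$ and $\ell\geq2$, let $H(a,\ell)$ be the event that $G[a,a+1]$ has a closed edge at time $T_{a+\ell}$.

\begin{lemma}\label{lem:hole}
For all sufficiently large $\ell$ and all $a\geq0$,
\[
\ell^{-(1+6\kappa)\alpha}\leq\P(H(a,\ell)\mid\cF_{T_a})\leq\ell^{-(1-5\kappa)\alpha}.
\]
\end{lemma}

\begin{proof}
For the upper bound, take $b=(\log\ell)^2$. Each time $\bL_t(a)$ passes an integer, the walk has conditional probability at least $c$ of crossing every edge of $G[a,a+1]$ in the next unit of time, without leaving that graph. Hence
\[
\P\big(H(a,\ell),\ \bL_{T_{a+\ell}}(a)>b\ \big|\ \cF_{T_a}\big)\leq(1-c)^{\lfloor b\rfloor}.
\]
Lemma \ref{lem:escape} bounds the probability that $\bL_{T_{a+\ell}}(a)\leq b$, and the upper bound follows.

For the lower bound, relabel the levels so that $a=-1$, and put $b_0:=\lceil2\beta\rceil$. With probability at least $c$, the walk follows a prescribed path that steps immediately to level $0$, then stays in $G[0,b_0]$, crosses all its edges, and ends in level $1$. Condition on this. The edges inside level $-1$ are still closed. So $H(a,\ell)$ holds if the walk now reaches level $\ell$ before level $0$. Call the probability of this $p$.

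Let $\Pi_t$ be the product of the factors \eqref{eq:factor}, with $b=0$, over the subsequent horizontal first crossings. Until level $0$ is hit, these have $k(e)\geq b_0$, so the factors are positive. The computation for $Y$ shows that $h(X_t)\Pi_t$, stopped on hitting level $0$ or $\ell$, is a martingale starting at $1$. It is bounded by $\ell^C$, and it vanishes in level $0$.

Equation \eqref{eq:Pi} still holds, since the edges of $G[0,b_0]$ contribute $O(1)$ to $\Sigma_{0,\ell}$. Our conditioning multiplies the exceptional probability in Lemma \ref{lem:sum} by at most $1/c$. Optional stopping therefore gives
\[
1\leq p\,\ell^{1+(1+4\kappa)\alpha+o(1)}+o(1).
\]
Since $\kappa\alpha\geq1$, the lower bound follows.
\end{proof}

\subsection{The right end of the range}
Let $w(t)$ be the largest $w\geq-1$ such that all edges of $G[0,w]$ are open at time $t$. By Theorem \ref{thm:rec}, $w(t)\to\infty$. Put
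\[
d_n:=n-w(T_n)\geq1,\qquad\psi:=\limsup_{n\to\infty}\frac{\log d_n}{\log n}.
\]

\begin{lemma}\label{lem:bounds}
Almost surely, $(1+7\kappa)^{-1}\leq\alpha\psi\leq(1-5\kappa)^{-1}$.
\end{lemma}

\begin{proof}
If $\theta(1-5\kappa)\alpha>1$, then Lemma \ref{lem:hole} and Borel--Cantelli show that $H(a,\lceil a^\theta\rceil)$ fails for all large $a$. Taking $a=w(T_n)$, we get $d_n<\lceil n^\theta\rceil$ for all large $n$. This proves the upper bound.

Now let $1/\theta=(1+7\kappa)\alpha$. Starting from a large $a_0$, set $\ell_j=\lceil a_j^\theta\rceil$ and $a_{j+1}=a_j+\ell_j$. The event $H(a_j,\ell_j)$ is $\cF_{T_{a_{j+1}}}$-measurable. Since $\kappa\alpha\geq1$,
\[
\sum_j\P(H(a_j,\ell_j)\mid\cF_{T_{a_j}})\geq\sum_j\ell_j^{1-1/\theta}\geq c\sum_j\frac{a_{j+1}-a_j}{a_j}=\infty.
\]
By L\'evy's conditional Borel--Cantelli lemma, infinitely many of these events occur. On $H(a_j,\ell_j)$ we have $d_{a_{j+1}}\geq a_j^\theta\geq(a_{j+1}/2)^\theta$.
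\end{proof}

\begin{lemma}\label{lem:01}
The random variable $\psi$ is almost surely constant.
\end{lemma}

\begin{proof}
Fix $v\in\Gamma$. Call $n$ \emph{clean} if $d_n=1$ and $X_{T_n}=(n,v)$. By Lemma \ref{lem:hole} and a union bound, $\P(d_n>\ell)\leq\sum_{j\geq\ell}j^{-2}$ for large $\ell$, uniformly in $n$. Fatou's lemma gives $\liminf d_n<\infty$ almost surely. If $d_n\leq\ell$, ellipticity shows that $n+1$ is clean with conditional probability at least $c(\ell)>0$. Hence infinitely many levels are clean, almost surely.

Suppose that $n\geq3$ is clean. Let $X'$ be the walk started at $(n,v)$ with exactly the following edges open: those of $G(-\infty,n-1]$, and the one from $(n-1,v)$ to $(n,v)$. Its environment agrees with that of $X$ at time $T_n$ on $G[0,\infty)$.

We couple $X$ and $X'$ as follows. Run them together until they hit level $0$, and let $w\geq n-1$ be the current value of $w(\cdot)$. Then run each separately until it hits level $w$. This takes finite time and opens no edge of $G[0,\infty)$. Couple the two hitting positions optimally. If they agree, repeat the procedure.

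During an excursion between levels $0$ and $w$, each process is a continuous-time simple random walk on $G$, so its two coordinates evolve independently. The excursion that reaches level $w$ contains at least $w-1$ horizontal holding times. It thus lasts at least $w/8$ with probability $1-O(e^{-cw})$. By mixing on $\Gamma$, each hitting position is within $O(e^{-cw})$ of uniform in total variation.

After each arrival in level $w$, the walk opens all of $G[w,w+1]$ before returning to level $0$ with probability at least $c$. So the expected number of coupling attempts with a given $w$ is $O(1)$. The coupling therefore succeeds forever with probability $1-O(e^{-cn})$. In that case both walks open the edges of $G[0,\infty)$ in the same order.

Let $p(\theta)$ be the probability that $X'$ reaches all positive levels and that its value of $\psi$ is at most $\theta$. By translation, this does not depend on $n$. We have shown that
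\[
\P(\psi\leq\theta\mid\cF_{T_n})=p(\theta)+O(e^{-cn})\qquad\text{when $n$ is clean.}
\]
Let $n\to\infty$ along clean levels. L\'evy's zero--one law gives $\mathbf 1_{\psi\leq\theta}=p(\theta)$ almost surely, for each $\theta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fluct}}
It remains to compare the two ends. Fix $\delta\in(0,1)$. By Lemmas \ref{lem:Z} and \ref{lem:escape}, the probability that $\bL_{T_\ell}(0)\notin[\ell^{1-\delta},\ell^{1+\delta}]$ is summable along $\ell=2^j$. By Borel--Cantelli and monotonicity, $\log\bL_t(0)\sim\log r_t$ almost surely. By symmetry, $\log\bL_t(0)\sim\log|l_t|$. Hence
\begin{equation}\label{eq:ends}
\log r_t\sim\log|l_t|\sim\log(r_t-l_t).
\end{equation}

Next, $r_t-w(t)\leq d_{r_t}$, with equality at the times $T_n$. The mirror-image quantity at the left end has the same deterministic exponent $\psi$, and $\psi<1$ by Lemma \ref{lem:bounds}. By \eqref{eq:ends}, both quantities are eventually smaller than $\min(r_t,|l_t|)$. From then on, $F_t$ is their maximum. This proves the first claim. The second follows from Lemma \ref{lem:bounds}, applied with $\kappa/100$ in place of $\kappa$. \qed

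\section{Proof of Proposition \ref{prop:hom}}\label{sec:homproof}

Condition on $\cF_{T_{a_0}}$, relabel the levels so that $a_0=0$, and restart time. The environment to the left of level $0$ is arbitrary. We consider only times $t\leq T_M$, where $T_M$ may be infinite.

We may assume that $\kappa$ is smaller than an absolute constant. It also suffices to prove the proposition with $\kappa$ replaced by $C\kappa$, both in \eqref{eq:bad} and in the conclusion. Set
\[
Q:=\lceil m/\kappa\rceil,\quad K:=Q^8,\quad M:=Q^{16},\quad\lambda:=100\log Q,\quad\eta:=\kappa/\lambda.
\]
Note that $D\leq2m\leq Q$ and $\kappa/D\geq1/(2Q)$. Also $\lambda\leq C(\kappa)\log m$. So, by the choice of $C(\kappa)$ in the proposition, we may assume
\begin{equation}\label{eq:beta}
\beta\geq C_1\kappa^{-3}\big(D\lambda^3+D^{5/2}m^{1/2}\lambda^{3/2}\big)
\end{equation}
for a large absolute constant $C_1$.

\subsection{Comparing local times}
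Let $A_t$ be the network formed by the open edges that have an endpoint in a positive level, with all vertices in levels $\leq0$ glued into one vertex $\partial$. Each edge has unit conductance. The network starts as the single vertex $\partial$, stays connected, and has at most $mM$ other vertices.

A new edge either attaches a new vertex (a \emph{leaf}) or joins two existing vertices (a \emph{chord}). For a chord $e$, let $R_e$ be the effective resistance between its endpoints just before it is added. Define
\[
V(s,t):=\sum_{\text{chords $e$ added in }(s,t]}(1+R_e).
\]
Lemma \ref{lem:chords} gives the deterministic bound
\begin{equation}\label{eq:V}
V(0,T_M)\lesssim mMD\lambda.
\end{equation}
The next result is the averaging principle. Its proof is the subject of Section \ref{sec:compare}.

\begin{prop}\label{prop:compare}
Let $\ell\geq1$, let $x\neq y$ be vertices with levels in $[m\ell/\eta,M]$, and let $s$ be a stopping time. The following holds with probability at least $1-2e^{-\lambda}$. If $s\leq T_M$ is finite and $A_s$ contains a path of length at most $\ell$ from $x$ to $y$, then for all finite $t\in[s,T_M]$,
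\begin{equation}\label{eq:compare}
L_{s,t}(x)\geq(1-2\eta)L_{s,t}(y)-\lambda\ell/\eta-\sqrt{\ell\,V(s,t)}.
\end{equation}
\end{prop}

Put $M_0:=\lambda Q^{10}$, so that $m\ell/\eta\leq M_0$ for $\ell\leq Q^9$. Let $\mathcal E$ be the event on which the following hold.
\begin{enumerate}
\item The conclusion of Proposition \ref{prop:compare} holds for all integers $\ell\leq Q^9$, all $x\neq y$ with levels in $[M_0,M]$, and all times $s$ at which an edge is added to the network.
\item Every edge of $G[0,M]$ has $\omega_e\leq\lambda$.
\item Every self-avoiding path $\pi$ in $G[0,M]$ with $\ell\geq\lambda$ edges has $\omega(\pi)\geq c_0\ell/D$.
\end{enumerate}
There are at most $Q^{61}$ choices in (1), and $e^{-\lambda}=Q^{-100}$. A union bound, using \eqref{eq:count} for (3), gives
\begin{equation}\label{eq:E}
\P(\mathcal E^c)\lesssim Q^{-1}\lesssim\kappa/D.
\end{equation}

\subsection{Local time along a path}
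In this subsection and the next, we work on $\mathcal E$. Fix a cell $G[a,a+K]$ with $M_0\leq a\leq M-K$ and $T:=T_{a+K}<\infty$. Put
\[
\Err(\ell):=\lambda\ell/\eta+\sqrt{\ell\,V(T_a,T)}.
\]
Let $\pi=(x_0,\ldots,x_\ell)$ be a self-avoiding path in the cell, so $\ell\leq Q^9$. Set $t_0:=T_a$. For $j\geq1$, let $t_j$ be the minimum of $T$ and the first time at which the first $j$ edges of $\pi$ are all open. Define
\[
\Lambda(i,j):=L_{t_i,t_j}(x_i),\qquad W(\pi):=\sum_{i<\ell}\Lambda(i,i+1).
\]
Note that $\Lambda(0,\ell)=L_{t_\ell}(x_0)$. The edge $x_ix_{i+1}$ is closed during $[t_i,t_{i+1})$, so \eqref{eq:clock} gives
\begin{equation}\label{eq:W}
W(\pi)\leq\beta\omega(\pi).
\end{equation}

\begin{lemma}\label{lem:path}
We have
\[
L_{t_\ell}(x_0)\geq(1-\kappa)W(\pi)-\lambda\Err(\ell),\qquad W(\pi)\geq(1-\kappa)L_{t_\ell}(x_0)-\lambda\Err(\ell).
\]
\end{lemma}

\begin{proof}
For $i<k<j$, we have $\Lambda(i,j)=\Lambda(i,k)+L_{t_k,t_j}(x_i)$. If $t_k<T$, then an edge is added at time $t_k$, and $x_i,x_k$ are joined at that time by an open path of length less than $j-i$. Apply \eqref{eq:compare} to this pair in both orders. With
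\[
e(i,j):=\lambda(j-i)/\eta+\sqrt{(j-i)V(t_i,t_j)},
\]
we obtain
\begin{align*}
\Lambda(i,j)&\geq(1-2\eta)\big(\Lambda(i,k)+\Lambda(k,j)\big)-e(i,j),\\
\Lambda(i,k)+\Lambda(k,j)&\geq(1-2\eta)\Lambda(i,j)-e(i,j).
\end{align*}
Both inequalities are trivial if $t_k=T$.

Now bisect $[0,\ell]$ repeatedly into integer intervals, leaving intervals of length one alone. This takes at most $\lceil\log_2Q^9\rceil\leq\lambda/2$ generations. Within one generation the time intervals $(t_i,t_j]$ are disjoint. By Cauchy--Schwarz, the errors $e(i,j)$ of that generation sum to at most $\Err(\ell)$. Finally, $(1-2\eta)^{\lambda/2}\geq1-\kappa$.
\end{proof}

\subsection{Quiet cells}
Call the cell \emph{quiet} if $V(T_a,T)\leq mKD^2\lambda/\kappa$.

\begin{lemma}\label{lem:quiet}
If the cell is quiet, then at most $\kappa m\mu K$ of its horizontal edges are closed at time $T$. If in addition $|P(a,a+K)-\mu K|\leq\kappa\mu K$, then
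\[
\bL_T(a)=(1+O(\kappa))\beta m\mu K.
\]
\end{lemma}

\begin{proof}
Put $K_1:=\kappa\mu K$ and $U:=c_0\beta K_1/D$. By \eqref{eq:mu}, we have $Q^7\lesssim K_1\leq K$ and $\beta Q^6\lesssim U\leq\beta\mu K$. In particular, $K_1\geq\max(m,\lambda)$. For $\ell\geq K_1$, quietness and \eqref{eq:beta} give
\begin{equation}\label{eq:err}
\frac{\lambda\Err(\ell)}{\ell}\leq\frac{\lambda^3}{\kappa}+\frac{\lambda}{\kappa}\sqrt{\frac{mD^3\lambda}{c_0}}\leq\frac{c_0\kappa\beta}{D}.
\end{equation}
By property (3) of $\mathcal E$, every self-avoiding path $\pi$ in the cell with $\ell\geq K_1$ edges thus satisfies
\begin{equation}\label{eq:err2}
\lambda\Err(\ell)\leq\kappa\beta\omega(\pi),\qquad\beta\omega(\pi)\geq U.
\end{equation}
We apply Lemma \ref{lem:path} to three kinds of paths.

\emph{Paths within a level.} Let $x\neq y$ lie in the same level of the cell. Join them inside that level by a self-avoiding path with $\ell<m$ edges. Lemma \ref{lem:path}, \eqref{eq:W} and property (2) give $L_{t_\ell}(x)\leq2(\beta m\lambda+\lambda\Err(m))$. If $t_\ell<T$, apply \eqref{eq:compare} on $[t_\ell,T]$. Whether or not $t_\ell<T$, we get
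\[
L_T(y)\geq(1-\kappa)L_T(x)-3(\beta m\lambda+\lambda\Err(m)).
\]
Since $\Err(\ell)/\sqrt\ell$ is increasing, \eqref{eq:err} gives $\lambda\Err(m)\leq\beta\sqrt{mK_1}$. The subtracted term is therefore $O(\beta Q^{9/2})=O(\kappa^{3/2}U)$. As $\kappa$ is small,
\begin{equation}\label{eq:level}
L_T(y)\geq(1-\kappa)L_T(x)-\kappa U.
\end{equation}

\emph{First-entrance paths.} The \emph{parent} of a vertex is the vertex from which the walk first entered it. Fix a level $k\in[a,a+K-K_1]$. Starting from $X_T$, follow parents until level $k$ is first reached, and reverse the resulting path. This gives a self-avoiding path $\pi=(x_0,\ldots,x_\ell)$ in the cell, from level $k$ to level $a+K$, with $\ell\geq K_1$.

For this path, $t_{i+1}$ is the time of the first visit to $x_{i+1}$, and the edge $x_ix_{i+1}$ is opened at that time. Also $L_{t_i}(x_i)=0$ for every $i$. By \eqref{eq:clock}, equality holds in \eqref{eq:W}. Lemma \ref{lem:path}, \eqref{eq:err2} and \eqref{eq:level} then give
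\begin{equation}\label{eq:lower}
L_T(y)\geq(1-4\kappa)\beta\omega(\pi)\qquad\text{for every $y$ in level $k$.}
\end{equation}
The right side is at least $U/2>\beta\lambda$. By \eqref{eq:clock} and property (2), all edges from level $k$ to level $k+1$ are open at time $T$. Fewer than $K_1$ levels $k\in[a,a+K)$ are not covered by this argument. This proves the first claim.

Taking $k=a$ in \eqref{eq:lower} also gives $\bL_T(a)\geq(1-4\kappa)\beta mP(a,a+K)$.

\emph{Geodesics.} Let $\pi=(x_0,\ldots,x_\ell)$ attain $P(a,a+K)$. It is self-avoiding, lies in the cell, and has $\ell\geq K$. Its last edge is closed before time $T$, so $t_\ell=T$. Lemma \ref{lem:path}, \eqref{eq:W} and \eqref{eq:err2} give
\[
(1-\kappa)L_T(x_0)\leq(1+\kappa)\beta P(a,a+K).
\]
By \eqref{eq:level}, every $x$ in level $a$ has $(1-\kappa)L_T(x)\leq L_T(x_0)+\kappa U$. Summing over $x$ gives the matching upper bound on $\bL_T(a)$.
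\end{proof}

\subsection{Proof of Proposition \ref{prop:hom}}
Choose one of the $M/K$ cells uniformly at random. Call it $G[a,a+K]$, and let $Z$ be its martingale from Lemma \ref{lem:Z}. We claim that each of the following events, intersected with $\{T_{a+K}<\infty\}$, has probability $O(\kappa/D)$.
\begin{enumerate}
\item \emph{Either $\mathcal E$ fails or $a<M_0$.} Use \eqref{eq:E} and $(M_0+K)/M\lesssim Q^{-1}$.
\item \emph{The cell is not quiet.} The intervals $(T_a,T_{a+K}]$ are disjoint, so this follows from \eqref{eq:V}.
\item \emph{$|P(a,a+K)-\mu K|>\kappa\mu K$.} Since $\kappa\mu K\gtrsim Q^7$, Lemma \ref{lem:fpp} and Chebyshev's inequality give the bound $O(Q^{-4})$.
\item \emph{$|Z_{T_{a+K}}|>\kappa\beta m\mu K$.} By Lemma \ref{lem:Z}, \eqref{eq:mu} and \eqref{eq:beta}, the probability is
\[
\lesssim\frac{D^2}{\kappa^2\beta m}+\frac{D^2}{\kappa^2mK}\lesssim\frac\kappa D.
\]
\end{enumerate}
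Suppose that $T=T_{a+K}$ is finite and none of these events occurs. By Lemma \ref{lem:quiet},
\[
(\beta-1)S_T(a,a+K)=\bL_T(a)-K+Z_T=(1+O(\kappa))\beta m\mu K.
\]
Here we used $m\mu\geq c_0/2$ and $\beta\geq1/\kappa$. Together with the first claim of Lemma \ref{lem:quiet}, this shows that the left side of \eqref{eq:bad} is $O(\kappa m\mu K)$. Since $\kappa/D\lesssim\kappa\mu$, the proof is complete. \qed

\section{Proof of Proposition \ref{prop:compare}}\label{sec:compare}

As in \cite{DY}, we evaluate the solution of a Dirichlet problem for the current geometry at the position of the particle. For ORRW, voltages in the evolving network were already used in \cite{Ver,KSS}. Here the boundary condition is chosen so that the unknown left half of the cylinder contributes with a favorable sign.

\subsection{The voltage}
Condition on $\cF_s$, and assume that $x,y$ are joined in $A_s$ by a path of length at most $\ell$. For $t\geq s$, let $A_t'$ be $A_t$ with $y$ glued to $\partial$. Let $\phi_t$ be the voltage of the unit current from the glued vertex to $x$, with $\phi_t(x)=0$. Then
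\[
0\leq\phi_t\leq\rho_t:=\phi_t(y)=\phi_t(\partial)\leq\ell,
\]
since $\rho_t$ is the corresponding effective resistance. Extend $\phi_t$ by the value $\rho_t$ to all levels $\leq0$.

For a vertex $u$ of $G$, write $\Delta_t\phi(u):=\sum_v(\phi(v)-\phi(u))$, where the sum is over the open edges $uv$. We claim that
\begin{equation}\label{eq:lap}
\Delta_t\phi_t(x)=1,\qquad\Delta_t\phi_t(y)\leq-(1-\eta),\qquad\Delta_t\phi_t\leq0\ \text{at all other visited vertices.}
\end{equation}
The first statement is the normalization. The third holds because $\phi_t$ is harmonic at the other vertices in positive levels, and maximal in levels $\leq0$.

For the second, we must show that the current leaving $\partial$ is at most $\eta$. Let $\P_v$ denote simple random walk on the fixed network $A_t$. That current equals
\[
\rho_t\sum_{v\sim\partial}\P_v(\text{hit $x$ before }\{\partial,y\})\leq\ell\sum_{v\sim\partial}\P_v(\text{hit $x$ before }\partial).
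\]
The last sum is the effective conductance between $\partial$ and $x$ in $A_t$. Shorting each level bounds it by $m/h(x)\leq\eta/\ell$. This proves \eqref{eq:lap}.

\subsection{The cost of changing the network}
Suppose the walker opens an edge by jumping from $u$ to $v$. Let $\phi$ and $\phi'$ be the voltages before and after, and put $J:=\phi'(v)-\phi(u)$.

\begin{lemma}\label{lem:jumps}
The sum of $|J|$ over the edges opened in $(s,t]$ is at most $\sqrt{\ell\,V(s,t)}$.
\end{lemma}

\begin{proof}
If both endpoints are in levels $\leq0$, or if the edge is a leaf, then $J=0$ and $\rho_t$ does not change. So consider a chord $e=uv$, and put $g_e:=\phi(u)-\phi(v)$.

Let $\cL$ be the positive definite Laplacian matrix of the old glued network, with the row and column of $x$ removed. Put $\mathbf b:=\delta_u-\delta_v$, where $\delta_x:=0$, and $\chi:=\cL^{-1}\mathbf b$. Thus $\chi$ is the voltage of a unit current from $u$ to $v$, with $\chi(x)=0$. Let $R:=\chi(u)-\chi(v)$. Gluing decreases resistances, so $R\leq R_e$. The maximum principle gives $-R\leq\chi(v)\leq0$.

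The new Laplacian is $\cL+\mathbf b\mathbf b^{\mathsf T}$, and $\phi=\cL^{-1}\delta_y$. Hence
\[
\phi'=\phi-\frac{g_e}{1+R}\,\chi.
\]
This has two consequences. First,
\[
|J|=|g_e|\Big(1+\frac{\chi(v)}{1+R}\Big)\leq|g_e|.
\]
Second, $\chi(y)=g_e$ by symmetry of $\cL^{-1}$, so $\rho_t$ decreases by $g_e^2/(1+R)$. Since $0\leq\rho_t\leq\ell$, we obtain
\[
\sum_e\frac{g_e^2}{1+R_e}\leq\ell,
\]
where the sum is over the chords added in $(s,t]$. Cauchy--Schwarz finishes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop:compare}}
Put $\theta:=\eta/\ell$ and $f_t:=1+\theta\phi_t\in[1,1+\eta]$. For $s\leq t\leq T_M$, define
\[
\mathcal N_t:=f_t(X_t)\exp\Big(-\int_s^t\frac{\Delta_rf_r}{f_r}(X_r)\,dr\Big)\prod_{\tau}\frac{f_{\tau-}(X_{\tau-})}{f_\tau(X_\tau)},
\]
where $\tau$ runs over the times in $(s,t]$ at which an edge is opened.

The product cancels the jumps of $f_t(X_t)$ at these times. A jump from $u$ to $v$ across an open edge multiplies $\mathcal N$ by $f_t(v)/f_t(u)$, and the exponential compensates these jumps. So $\mathcal N$ is a positive local martingale with $\mathcal N_s\leq2$. With probability at least $1-2e^{-\lambda}$, it never exceeds $e^\lambda$.

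By \eqref{eq:lap}, the function $-\Delta_tf_t/f_t$ equals $-\theta$ at $x$. At $y$ it is at least $\theta(1-\eta)/(1+\eta)\geq\theta(1-2\eta)$. Elsewhere it is non-negative. Since $\log$ is $1$-Lipschitz on $[1,\infty)$, Lemma \ref{lem:jumps} gives
\[
\log\mathcal N_t\geq\theta\Big[(1-2\eta)L_{s,t}(y)-L_{s,t}(x)-\sqrt{\ell\,V(s,t)}\Big].
\]
Combining this with $\log\mathcal N_t\leq\lambda$ yields \eqref{eq:compare}. \qed

\appendix

\section{Technical points about passage times and resistances}\label{sec:app}

The first lemma collects standard facts about first-passage percolation.

\begin{lemma}\label{lem:fpp}
The limit in \eqref{eq:mu} exists and lies in $[c_0/D,1]$. Moreover,
\[
\mu K-m\leq\E P(0,K)\leq\mu K,\qquad\operatorname{Var}P(0,K)\leq2mDK.
\]
\end{lemma}

\begin{proof}
A path from level $0$ to level $a+b$ contains edge-disjoint crossings of $G[0,a]$ and $G[a,a+b]$. So $\E P(0,K)$ is superadditive. Two optimal crossings can be joined along a fixed spanning tree of level $a$, whose mean weight is $m-1$. So $\E P(0,K)+m$ is subadditive. Fekete's lemma gives the limit and the bounds on the mean. A horizontal line gives $\mu\leq1$.

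A self-avoiding path with $\ell$ edges satisfies $\P(\omega(\pi)\leq u)\leq u^\ell/\ell!\leq(eu/\ell)^\ell$. At most $D^\ell$ such paths start from a given vertex $x$. Therefore
\begin{equation}\label{eq:count}
\P\big(\text{some self-avoiding $\pi$ from $x$ with $\ell$ edges has }\omega(\pi)\leq c_0\ell/D\big)\leq e^{-2\ell}.
\end{equation}
Summing over $x$ in level $0$ and over $\ell\geq K$, and letting $K\to\infty$, gives $\mu\geq c_0/D$.

Finally, $P(0,K)$ is $1$-Lipschitz in each of the at most $2mDK$ weights in $G[0,K]$. The Efron--Stein inequality gives the variance bound.
\end{proof}

The second lemma uses a log-determinant potential, of the kind that bounds sums of online leverage scores in \cite{CMP}.

\begin{lemma}\label{lem:chords}
Build a network from a single vertex $\partial$ by adding leaves and chords in any order. If at most $n$ leaves and $nD$ chords are added, then
\[
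\sum_{\text{chords }e}(1+R_e)\lesssim n(D+\log n).
\]
\end{lemma}

\begin{proof}
Let $\cL$ be the Laplacian matrix of the current network, with the row and column of $\partial$ removed. Fix an integer $r\geq1$ and put $z:=r^{-2}$. The potential
\[
\Psi:=\log\det(\cL+z)-\log\det\cL
\]
is non-negative, and it is $0$ initially.

We first bound $g(u):=(\cL+z)^{-1}(u,u)$, with $g(\partial):=0$. Let $f$ vanish at $\partial$, and take a self-avoiding path from $u$ to $\partial$. If the path has at most $r$ edges, then $f(u)^2\leq r\langle f,\cL f\rangle$. Otherwise, $f(u)^2\leq2f(v)^2+2r\langle f,\cL f\rangle$ for each of its first $r$ vertices $v$, and we average over $v$. In both cases $f(u)^2\leq2r\langle f,(\cL+z)f\rangle$. Hence $g(u)\leq2r$.

Adding a leaf at $u$ leaves $\det\cL$ unchanged. By a Schur complement, it multiplies $\det(\cL+z)$ by $1+z+zg(u)$. So it increases $\Psi$ by at most $3/r$.

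Adding a chord $e=uv$ changes $\Psi$ by $\log[(1+R_e^z)/(1+R_e)]$, where
\[
R_e^z:=\langle\delta_u-\delta_v,(\cL+z)^{-1}(\delta_u-\delta_v)\rangle\leq\min(R_e,8r).
\]
This change is never positive, and it is at most $-\log2$ if $1+R_e\geq18r$. Consequently at most $5n/r$ chords have $1+R_e\geq18r$. Since always $R_e\leq n$,
\[
\sum_e(1+R_e)\leq18nD+18\sum_{r=1}^n\frac{5n}{r}\lesssim n(D+\log n).\qedhere
\]
\end{proof}

\end{document}
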